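\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\extp}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Higher twisted $K$-theory of $SU(3)$]{An elementary computation of the equivariant higher twisted $K$-theory of $SU(3)$}
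\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans and Pennig determined the rationalised equivariant $K$-theory of $SU(3)$ twisted by an exponential functor. We give a short proof of their theorem that uses no spectral sequence and no Bredon cohomology. Mayer-Vietoris sequences reduce the problem to a complex of free modules of ranks $1,2,1$ whose matrix entries are the two generators of the higher fusion ideal. The proof works over the integers. It shows that the conjectured integral form of the theorem holds for all tensor powers of the exterior algebra functor, but fails in general.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Freed, Hopkins and Teleman \cite{FHT}, the Verlinde ring of $G=SU(n)$ is a twisted $K$-group of $G$, taken equivariantly for the conjugation action. The twist is a power of the basic gerbe, which can be built from the determinant lines of the eigenspaces of unitary matrices \cite{MS}. There are more twists of $K$-theory than gerbes, and Dadarlat and Pennig \cite{DP} modelled them by bundles of $C^*$-algebras. Evans and Pennig \cite{EP1} obtained equivariant examples by replacing the determinant with an arbitrary exponential functor~$F$. The outcome is a Fell bundle $\cE$, and the higher twisted $K$-groups are the groups $K_*^G(C^*(\cE))$.

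Let $\rho$ be the standard representation, let $R_F(G)=R(G)[F(\rho)^{-1}]$ and let $F(t)=\sum_k a_kt^k$ be the character of $F(\C)$. The main theorem of \cite{EP1}, Thm.~5.16 there, concerns $G=SU(3)$ and $\deg F(t)>0$. It states that, rationally, the odd $K$-group vanishes and the even one is the quotient of $R_F(G)$ by two explicit characters $\chi_1,\chi_2$. The proof sets up a Mayer-Vietoris spectral sequence as in \cite{Mei} and identifies its second page with Bredon cohomology for the affine Weyl group. Following \cite{ACG}, this is expressed rationally as the Weyl invariants of the cohomology of a lattice. A Koszul resolution computes the latter, and the invariants are found by averaging over a Steinberg basis. The sequel \cite{EP2} extends the same method, again rationally, to all $n$ in a graded setting. Both papers conjecture that the rationalisation is unnecessary.

We replace these steps by a direct calculation. For $G=SU(3)$ and every non-constant $F(t)$ it gives (Thm.~\ref{thm:main})
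\[
	K_0^G(C^*(\cE))\cong R_F(G)/(\chi_1,\chi_2)\ ,\qquad K_1^G(C^*(\cE))\cong R_F(G)/(c_F)\ ,
\]
where $c_F$ is the greatest common divisor of the integers $a_k$ with $k\neq0$. Tensoring with $\Q$ yields the theorem of Evans and Pennig. The odd group can be non-zero, so the integral conjecture of \cite{EP1} needs an extra hypothesis (Example~\ref{ex:integral}). We do not treat $n\geq4$.

Several ingredients come from \cite{EP1}, although we prove all that we use. These are the covering of $SU(3)$ by three sets with a spectral gap, the factors $F(t_i)$ relating the resulting trivialisations, and the embedding of the local $K$-groups into the localised representation ring of the torus. The projections in Lem.~\ref{lem:corner} appear, without the group action, in the proof of \cite[Lem.~4.6]{EP1}. For classical twists, Douglas \cite{Dou} showed, starting from the known description of the fusion ring, that the fusion ideal can be read off from a single edge of the alcove. Our reduction also ends at a single edge.

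Section~2 fixes notation and Section~3 describes $C^*(\cE)$ locally. The computation is in Section~4. The appendix, which the computation does not use, gives a short construction of a Fell bundle of the required kind.

\subsection*{Roadmap to the main result}
Write $R=R_F(G)$. We cover $SU(3)$ by closed invariant neighbourhoods $V_1,V_2,V_3$ of its three central elements (Lem.~\ref{lem:cover}) and put $N=V_1\cup V_2$. The twisted $K$-groups of $G$ turn out to be the kernel and cokernel of the restriction from the odd $K$-group of $N$ to that of $N\cap V_3$. The key point is Lem.~\ref{lem:algebra}: already over $\Z$, the second group is free of rank one over $R$, and the first is $R^2/R(\chi_2,\chi_1)$. The restriction map is $(-\chi_1,\chi_2)$. It only remains to find the greatest common divisor of $\chi_1$ and $\chi_2$ (Lem.~\ref{lem:gcd}).

\section{Preliminaries}

\subsection{Exponential functors}
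An \emph{exponential functor} \cite{Pen} is a continuous endofunctor $F$ of the category of finite-dimensional complex inner product spaces and unitaries, together with natural unitaries
\[
	\tau_{V,W}\colon F(V\oplus W)\to F(V)\otimes F(W)\qquad\text{and}\qquad F(0)\to\C
\]
that are associative and unital. We assume $F(\C)\neq0$ and write $F(t)=\sum_k a_kt^k\in\Z[t,t^{-1}]$ for the character of this $U(1)$-representation. By naturality of $\tau$, the $U(r)$-representation $F(\C^r)$ has character $F(t_1)\cdots F(t_r)$.

The following lemma is needed only if $F(t)$ contains negative powers of $t$. The argument is familiar from the character theory of $U(\infty)$ \cite{Boy,VK}.

\begin{lemma}\label{lem:zeros}
Every zero of $F(t)$ in $\C\setminus\{0\}$ is a negative real number.
\end{lemma}

\begin{proof}
Let $\lambda,\mu\in\Z^r$ be strictly decreasing. The coefficient of $t_1^{\lambda_1}\cdots t_r^{\lambda_r}$ in $F(t_1)\cdots F(t_r)\det(t_i^{\mu_j})=\det(F(t_i)t_i^{\mu_j})$ is $\det(a_{\lambda_i-\mu_j})$. By the Weyl character formula, it is a multiplicity in the tensor product of $F(\C^r)$ with an irreducible representation of $U(r)$. Hence all minors of the matrix $(a_{i-j})_{i,j\in\Z}$ are non-negative. By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, a non-zero polynomial whose coefficients have this property has only real non-positive zeros. Apply this to $t^mF(t)$ for large $m$.
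\end{proof}

\subsection{Equivariant $K$-theory}
Let $G=SU(n)$, with diagonal torus $T$ and standard representation $\rho$. For a closed subgroup $H\subset G$ put $R_F(H)=R(H)[F(\rho)^{-1}]$. We use continuity, six-term exact sequences and Morita invariance for the $R(H)$-modules $K_*^H$, see \cite{Bla,Phi}. Morita invariance includes the following statement. If $p$ is an invariant full projection in a separable $H$-$C^*$-algebra $B$, then the inclusion $pBp\subset B$ induces an isomorphism on $K^H_*$. Its inverse sends the class of an invariant projection $q$ to the class of the Hilbert module $qBp$.

Let $D=\End(F(\C^n))^{\otimes\infty}$, with $G$ acting by conjugation on each factor. For a compact $H$-space $X$ we have
\begin{equation}\label{eqn:KD}
	K_*^H(C(X,D))\cong K_H^*(X)[F(\rho)^{-1}]\ .
\end{equation}
Indeed, each $\End(F(\C^n))^{\otimes k}$ is equivariantly Morita equivalent to $\C$, and the connecting maps of the direct limit become multiplication by $F(\rho)$. The isomorphism is natural in $X$ and $H$. For an $H$-vector bundle $E$ it takes $[E\otimes D]$ to $[E]$.

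\section{The Fell bundle and its $C^*$-algebra}
Put $e(x)=\exp(2\pi ix)$ and let $Y$ be the space of pairs $(g,x)\in G\times(0,1)$ such that $e(x)$ is not an eigenvalue of $g$. The triples $(g,x,y)$ with $(g,x),(g,y)\in Y$ form a groupoid $\cG$ with product $(g,x,y)(g,y,z)=(g,x,z)$, on which $G$ acts by conjugating $g$. For $x\leq y$ let $E(g,x,y)\subset\C^n$ be the sum of the eigenspaces of $g$ for the eigenvalues $e(w)$ with $x<w<y$.

The twist of \cite[Sec.~3]{EP1} is a $G$-equivariant saturated Fell bundle $\cE\to\cG$. (Saturated means that $\cE_{(g,x,y)}\cdot\cE_{(g,y,z)}$ spans a dense subspace of $\cE_{(g,x,z)}$.) The following two properties are part of its definition, and our results hold for every such bundle that has them.
\begin{enumerate}[a)]
	\item Over the subgroupoid $\cG_0$ of triples with no eigenvalue $e(w)$ for $w$ between $x$ and $y$, the bundle is $\cG_0\times D$, with the product, involution and $G$-action of $D$. We write $1_{xy}$ for the unit of $D$ in such a fibre.
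	\item For $x\leq y$ the right Hilbert $D$-module $\cE_{(g,x,y)}$, with inner product $\xi^*\eta$, is $F(E(g,x,y))\otimes D$. The group $G$ acts diagonally on these tensor products.
\end{enumerate}

For $V\subset G$ closed, let $Y_V$ and $\cG_V$ be the parts of $Y$ and $\cG$ over $V$, and let $A(V)$ be the $C^*$-algebra of $\cE|_{\cG_V}$. It is the completion of the compactly supported continuous sections, with
\[
	(\sigma\sigma')(g,x,y)=\int_0^1\sigma(g,x,w)\,\sigma'(g,w,y)\,dw\ ,\qquad\sigma^*(g,x,y)=\sigma(g,y,x)^*\ .
\]
Since $(0,1)$ has measure one, the $C^*$-norm is at most the supremum norm. By the general theory of Fell bundles over amenable groupoids \cite[Thm.~1 and Lem.~9]{SW}, the full and reduced norms agree, and $A(V)$ is the quotient of $C^*(\cE)=A(G)$ by the ideal $C_0(G\setminus V)C^*(\cE)$. Thus $A(V\cup V')$ is the pullback of the surjections $A(V)\to A(V\cap V')\leftarrow A(V')$. For invariant $V,V'$ this gives a natural Mayer-Vietoris sequence in $K^G_*$.

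Call a non-empty open interval $\Omega\subset(0,1)$ a \emph{gap} for $V$ if $V\times\Omega\subset Y$. Given a gap, choose a real function $u\in C_c(\Omega)$ with $\int u^2=1$ and use a) to define
\[
	j\colon C(V,D)\to A(V)\ ,\qquad j(a)(g,x,y)=u(x)u(y)\,a(g)\ .
\]
We call $p=j(1)$ the \emph{projection of the gap}.

\begin{lemma}\label{lem:corner}
Let $V$ be closed and $H$-invariant, with gap $\Omega$. Then $p$ is an invariant full projection and $j$ is an equivariant isomorphism onto $pA(V)p$. Hence $j$ induces an isomorphism
\[
	K_H^*(V)[F(\rho)^{-1}]\cong K_*^H(A(V))\ ,\qquad 1\mapsto[p]\ ,
\]
which commutes with restriction to smaller $V$ and $H$.
\end{lemma}

\begin{proof}
By a) and $\int u^2=1$, the map $j$ is an injective equivariant $*$-homomorphism. For a section $\sigma$ we have $p\sigma p=j(a)$ with
\[
	a(g)=\iint u(x)u(y)\,\sigma(g,x,y)\,dx\,dy\ ,
\]
so the image of $j$ is $pA(V)p$.

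To see that $p$ is full, fix $z\in\Omega$. For a compactly supported continuous section $\xi(g,x)\in\cE_{(g,x,z)}$ over $Y_V$ put $\tilde\xi(g,x,y)=u(y)\,\xi(g,x)1_{zy}$. Then
\[
	(\tilde\xi\,p\,\tilde\eta^*)(g,x,y)=\xi(g,x)\,\eta(g,y)^*\ .
\]
The span of these sections is dense in each fibre by saturation. It is stable under multiplication by the functions $\phi(g,x)\phi'(g,y)$ with $\phi,\phi'\in C_c(Y_V)$, which span a dense subalgebra of $C_0(\cG_V)$. By a partition of unity it is therefore uniformly dense in the compactly supported sections, and so dense in $A(V)$. The last claim follows from Morita invariance and \eqref{eqn:KD}.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $g\in T$. Let $p,p'$ be the projections of two gaps for $\{g\}$, which contain the points $z<z'$ respectively. Then $[p]=F(E(g,z,z'))\cdot[p']$ in $K_0^T(A(\{g\}))$.
\end{lemma}

\begin{proof}
For $\xi\in\cE_{(g,z,z')}$ put $\hat\xi(g,x,y)=u(x)u'(y)\,1_{xz}\,\xi\,1_{z'y}$. The map $\xi\mapsto\hat\xi$ is $T$-equivariant and right $D$-linear, and $\hat\xi^*\hat\eta=j'(\xi^*\eta)$. Its image consists of the sections of the form $p\sigma p'$. So it identifies the Hilbert $D$-module $pA(\{g\})p'$ with $\cE_{(g,z,z')}=F(E(g,z,z'))\otimes D$. Now apply Morita invariance to the full projection $p'$.
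\end{proof}

\section{The equivariant higher twisted $K$-theory of $SU(3)$}
From now on $G=SU(3)$ and $F(t)$ is not constant. Let $c_F\geq1$ be the greatest common divisor of the $a_k$ with $k\neq0$.

\subsection{The representation rings}
We have $R(T)=\Z[t_1^{\pm1},t_2^{\pm1}]$ with $t_3=(t_1t_2)^{-1}$. Its symmetric elements form the polynomial ring $R(G)=\Z[s_1,s_2]$, where $s_1=\sum t_k$ and $s_2=\sum t_k^{-1}$. Put
\[
	R=R_F(G)\ ,\qquad S=R_F(T)\ ,\qquad f_k=F(t_k)\ .
\]
Each $f_k$ is a unit in the domain $S$, since $F(\rho)=f_1f_2f_3$. Let $G_k\cong U(2)$ be the stabiliser of the $k$th coordinate line. Then $R_k=R_F(G_k)$ is the subring of $S$ fixed by the transposition of the other two indices, and $R_2\cap R_3=R$. The ring $R(G_k)$ is generated over $R(G)$ by $t_k^{\pm1}$, because the other two variables have sum $s_1-t_k$ and product $t_k^{-1}$. The minimal polynomial of $t_k$ is
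\begin{equation}\label{eqn:cubic}
	X^3-s_1X^2+s_2X-1\ .
\end{equation}
So any three consecutive powers of $t_k$ form a basis of $R(G_k)$ over $R(G)$, and of $R_k$ over $R$.

Let $\Delta=\prod_{i<k}(t_i-t_k)$ and consider the $R$-linear Weyl operator
\[
	\pi\colon S\to R\ ,\qquad\pi(x)=\frac1\Delta\sum_{w\in\mathfrak S_3}\sgn(w)\,w(x)\ .
\]
It satisfies $\pi\circ w=\sgn(w)\pi$, so it vanishes on each $R_k$. By the Vandermonde identity, $\pi(t_1^2t_2)=\pi(t_2^2t_3)=1$. Define $\chi_1=\pi(f_1t_2)$ and $\chi_2=\pi(f_1t_1t_2)$, that is,
\begin{equation}\label{eqn:chi}
	\chi_1=\frac1\Delta\det\begin{pmatrix}f_1&f_2&f_3\\t_1&t_2&t_3\\1&1&1\end{pmatrix}\ ,\qquad
	\chi_2=\frac1\Delta\det\begin{pmatrix}f_1t_1&f_2t_2&f_3t_3\\t_1&t_2&t_3\\1&1&1\end{pmatrix}\ .
\end{equation}
Up to the choice of sign for $\Delta$, these are the characters in \cite[Thm.~5.16]{EP1}.

\begin{lemma}\label{lem:algebra}
The map $\pi$ induces an isomorphism $S/(R_2+R_3)\cong R$. Moreover, there is $\chi_0\in R(G)$ with
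\begin{equation}\label{eqn:interpolation}
	f_k=\chi_0+\chi_2\,t_k+\chi_1\,t_k^{-1}\qquad\text{for }k=1,2,3\ .
\end{equation}
\end{lemma}

\begin{proof}
The ring $S$ is generated over $R_2$ by $t_3$, which is a root of the polynomial $(X-t_1)(X-t_3)\in R_2[X]$. Thus
\[
	S=R_2+R_2\,t_3=R_2+R\,t_3+R\,t_2t_3+R\,t_2^2t_3\ .
\]
Both $t_3$ and $t_2t_3=s_2-t_2^{-1}-t_3^{-1}$ lie in $R_2+R_3$. Hence $t_2^2t_3$ generates the quotient, and $\pi(t_2^2t_3)=1$ proves the first claim.

Write $f_1=\chi_0+\beta t_1+\gamma t_1^{-1}$ with coefficients in $R(G)$. The map $\pi$ kills $t_2$ and $t_1t_2$, and it sends $t_1^2t_2$ and $t_1^{-1}t_2=t_2^2t_3$ to $1$. Therefore $\pi(f_1t_2)=\gamma$ and $\pi(f_1t_1t_2)=\beta$. Permuting the variables gives \eqref{eqn:interpolation} for all $k$.
\end{proof}

\begin{lemma}\label{lem:gcd}
The greatest common divisor of $\chi_1$ and $\chi_2$ in $\Z[s_1,s_2]$ is $c_F$.
\end{lemma}

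\begin{proof}
The expressions \eqref{eqn:chi} are linear in $F(t)$ and vanish on constants, so $c_F$ divides both. Conversely, an integer dividing both divides $F(t_1)-F(t_2)$ by \eqref{eqn:interpolation}, and hence divides $c_F$.

It remains to exclude a non-constant common factor. If there were one, $\chi_1$ and $\chi_2$ would vanish on an irreducible algebraic curve $C\subset\C^2$. For $s=(s_1,s_2)\in C$, the roots $\lambda_k$ of \eqref{eqn:cubic} then satisfy
\[
	F(\lambda_1)=F(\lambda_2)=F(\lambda_3)=\chi_0(s)\ ,\qquad\lambda_1\lambda_2\lambda_3=1\ .
\]
The curve is unbounded. As $s\to\infty$ on $C$, the root of largest modulus tends to $\infty$ and the root of smallest modulus tends to $0$. Since $F(t)$ has a pole at $0$ or $\infty$, we get $\chi_0(s)\to\infty$. If $F(t)$ is a polynomial this is already absurd, as the smallest root gives $\chi_0(s)\to a_0$. In general, $\chi_0$ has no zero on $C$ by Lem.~\ref{lem:zeros}, because three negative numbers cannot have product $1$. So $1/\chi_0$ is a non-zero holomorphic function on $C$ that vanishes at infinity. This contradicts the maximum principle.
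\end{proof}

\subsection{The cover}
We use the following coordinates on the alcove. For $g\in G$, list the real numbers $x$ for which $e(x)$ is an eigenvalue, with multiplicity, as a non-decreasing sequence $(x_i)_{i\in\Z}$. Then $x_{i+3}=x_i+1$, and since $\det g=1$ there is a unique indexing with $x_{i-1}+x_i+x_{i+1}=i$. The differences $b_i=x_i-x_{i-1}$ are $3$-periodic, the point $b=(b_1,b_2,b_3)$ lies in the standard $2$-simplex $\Sigma$, and
\begin{equation}\label{eqn:alcove}
	3x_i=i+b_i-b_{i+1}\ .
\end{equation}
For $b\in\Sigma$ define the $x_i$ by \eqref{eqn:alcove} and put $d(b)=\diag(e(x_1),e(x_2),e(x_3))$. The surjection $G\times\Sigma\to G$, $(h,b)\mapsto h\,d(b)h^{-1}$, is a quotient map by compactness. In particular $b$ is a continuous class function on $G$.

The closed invariant sets $V_i=\{g\mid b_i\geq\frac13\}$, $i=1,2,3$, cover $G$. On $V_i$ we have $b_i-b_{i\pm1}\geq-\frac13$, so \eqref{eqn:alcove} gives $x_{i-1}\leq\frac{3i-2}9$ and $x_i\geq\frac{3i-1}9$. Hence
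\[
	\Omega_1=(\tfrac19,\tfrac29)\ ,\qquad\Omega_2=(\tfrac49,\tfrac59)\ ,\qquad\Omega_3=(\tfrac79,\tfrac89)
\]
are gaps for $V_1,V_2,V_3$. Let $p_1,p_2,p_3$ be their projections. All three sets contain $g_0=d(\frac13,\frac13,\frac13)=\diag(e(\frac13),e(\frac23),1)$. Use $p_3$ and Lem.~\ref{lem:corner} to identify $K_0^T(A(\{g_0\}))$ with $S$. By Lem.~\ref{lem:jump}, in this group
\begin{equation}\label{eqn:classes}
	[p_3]=1\ ,\qquad[p_2]=f_2\ ,\qquad[p_1]=f_1f_2\ .
\end{equation}
Write $V_I=\bigcap_{i\in I}V_i$ for $\emptyset\neq I\subset\{1,2,3\}$, and abbreviate $K_*^G(A(V))$ to $\mathsf K_*(V)$.

\begin{lemma}\label{lem:cover}
We have $\mathsf K_1(V_I)=0$, and restriction to $g_0$ and $T$ maps $\mathsf K_0(V_I)$ isomorphically onto the submodule $M_I\subset S$ in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
	I&1&2&3&12&13&23&123\\\hline
	M_I&f_1f_2R&f_2R&R&f_2R_1&R_3&R_2&S
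\end{array}
\]
In particular, the restriction maps between these groups become inclusions.
\end{lemma}

\begin{proof}
Let $b^I$ be the barycentre of the face $\{b\in\Sigma\mid b_k=0\text{ for }k\notin I\}$ and let $Z_I$ be the centraliser of $d(b^I)$. In the order of the table, these groups are $G,G,G,G_1,G_3,G_2,T$. Deform $h\,d(b)h^{-1}\in V_I$ by moving $b$ linearly to $b^I$. A coordinate $b_k$ that vanishes has $k\notin I$ and so stays zero. Hence the centraliser of $d(b)$ can only grow, and the deformation is well defined. It is an equivariant deformation retraction of $V_I$ onto the conjugacy class $G/Z_I$ of $d(b^I)$, and it moves $g_0$ to $d(b^I)$ through $T$-fixed points.

It follows that $K_G^1(V_I)=0$ and that restriction to $g_0$ and $T$ maps $K_G^0(V_I)$ isomorphically onto $R(Z_I)\subset R(T)$. Applying Lem.~\ref{lem:corner} with the gap $\Omega_i$ for $i=\max I$ gives $M_I=R_F(Z_I)\cdot[p_i]$. The table now follows from \eqref{eqn:classes}.
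\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $G=SU(3)$ and let $F$ be an exponential functor such that $F(t)$ is not constant. Let $J_F\subset R_F(G)$ be the ideal generated by the characters $\chi_1,\chi_2$ in \eqref{eqn:chi}. There are isomorphisms of $R_F(G)$-modules
\[
	K_0^G(C^*(\cE))\cong R_F(G)/J_F\ ,\qquad K_1^G(C^*(\cE))\cong R_F(G)/(c_F)\ .
\]
In particular,
\[
	K_0^G(C^*(\cE))\otimes\Q\cong(R_F(G)\otimes\Q)/(\chi_1,\chi_2)\ ,\qquad K_1^G(C^*(\cE))\otimes\Q=0\ .
\]
For $F=(\extp^*)^{\otimes m}$ with $m\geq1$ we have $c_F=1$ and
\[
	\chi_1=\sum_{l=2}^m\binom ml\Sym^{l-2}(\rho)\ ,\qquad\chi_2=\sum_{l=1}^m\binom ml\Sym^{l-1}(\rho)\ .
\]
\end{theorem}

\begin{proof}
Let $N=V_1\cup V_2$ and $N'=N\cap V_3=V_{13}\cup V_{23}$. By Lem.~\ref{lem:cover}, the Mayer-Vietoris sequences of these two unions give
\begin{align*}
	\mathsf K_0(N)&=f_2(R\cap f_1R)=0\ ,&\mathsf K_1(N)&=f_2R_1/f_2(R+f_1R)\ ,\\
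	\mathsf K_0(N')&=R_2\cap R_3=R\ ,&\mathsf K_1(N')&=S/(R_2+R_3)\ .
\end{align*}
Here $R\cap f_1R=0$ because $rf_1\in R$ with $r\in R$ forces $r(f_1-f_2)=0$, and $f_1\neq f_2$. Thus $\mathsf K_0(N)\oplus\mathsf K_0(V_3)\to\mathsf K_0(N')$ is an isomorphism, and the sequence for $G=N\cup V_3$ reduces to
\[
	0\to\mathsf K_1(G)\to\mathsf K_1(N)\to\mathsf K_1(N')\to\mathsf K_0(G)\to0\ .
\]
By naturality, the middle map is induced by the inclusion $f_2R_1\subset S$.

The module $f_2R_1/f_2R$ has basis $f_2t_1,\,f_2t_1^{-1}$. By \eqref{eqn:interpolation}, the element $f_2f_1$ has coordinates $(\chi_2,\chi_1)$ in this basis. By Lem.~\ref{lem:algebra}, $\pi$ identifies $\mathsf K_1(N')$ with $R$. We have $\pi(f_2t_1)=-\chi_1$ and $\pi(f_2t_1^{-1})=\pi(f_2t_2t_3)=\chi_2$. So the middle map is
\[
	R^2/R(\chi_2,\chi_1)\to R\ ,\qquad(r_1,r_2)\mapsto-r_1\chi_1+r_2\chi_2\ .
\]
Its cokernel is $R/J_F$. By Lem.~\ref{lem:gcd}, the elements $\chi_1/c_F$ and $\chi_2/c_F$ are coprime in the unique factorisation domain $R$. The solutions of $r_1\chi_1=r_2\chi_2$ therefore form the free module on $(\chi_2/c_F,\chi_1/c_F)$, and the kernel is $R/(c_F)$.

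All these maps are $R(G)$-linear. Hence $F(\rho)$ acts invertibly on $\mathsf K_*(G)$, the action of $R(G)$ extends uniquely to $R$, and the isomorphisms are $R$-linear.

Finally, $F=(\extp^*)^{\otimes m}$ has $F(t)=(1+t)^m$. By the Weyl character formula, $\pi(t_1^lt_2)$ is $\Sym^{l-2}(\rho)$ for $l\geq2$ and zero for $l=0,1$. Expanding $\pi(f_1t_2)$ and $\pi(f_1t_1t_2)$ gives the last claim.
\end{proof}

\begin{example}\label{ex:integral}
The functor $F(V)=\bigoplus_k(\C^2)^{\otimes k}\otimes\extp^kV$ of \cite[Sec.~2.2]{Pen} has $F(t)=1+2t$. Here $\chi_1=0$, $\chi_2=c_F=2$ and $F(\rho)\equiv1$ modulo $2$, so
\[
	K_0^G(C^*(\cE))\cong K_1^G(C^*(\cE))\cong(\Z/2\Z)[s_1,s_2]\ .
\]
This disproves the integral statement conjectured at the end of \cite[Sec.~5]{EP1}. In general, $F(\rho)\equiv a_0^3$ modulo $c_F$, and a prime number is invertible in $R$ exactly when it divides $F(\rho)$. So the integral statement holds if and only if every prime factor of $c_F$ divides $a_0$. This includes all $(\extp^*)^{\otimes m}$, which were checked by computer for $m\leq8$ in \cite{EP1}.
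\end{example}

\begin{remark}
For $SU(2)$, the sets $\{\tr g\leq0\}$ and $\{\tr g\geq0\}$ have the gaps $(0,\frac14)$ and $(\frac14,\frac34)$ and meet in the conjugacy class of $\diag(i,-i)$. With $R=R_F(SU(2))$, the modules of Lem.~\ref{lem:cover} become $F(t)R$, $R$ and $R_F(T)=R\oplus Rt$. The coefficient of $t$ in $F(t)$ with respect to this decomposition is $\chi=(F(t)-F(t^{-1}))/(t-t^{-1})$. If $\chi\neq0$, a single Mayer-Vietoris sequence gives $K_0=0$ and $K_1=R/(\chi)$. This is \cite[Thm.~5.3]{EP1}, with essentially its original proof.
\end{remark}

\appendix
\section{Construction of the Fell bundle}
For completeness we construct, for every $n$, an equivariant saturated Fell bundle with properties a) and b). As in \cite[Lem.~3.7]{EP1}, we absorb a matrix algebra into $D$ by shifting tensor factors. Our product is composition of operators, so associativity needs no case analysis. We do not compare the result with the bundle of \cite{EP1}, since Thm.~\ref{thm:main} applies to both.

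For a subspace $E\subset\C^n$ put $\sM(E)=\End(F(E))$. The maps $\tau$ identify $\sM(\C^n)$ with $\sM(E)\otimes\sM(E^\perp)$ and also with $\sM(E^\perp)\otimes\sM(E)$. Moving brackets gives an isomorphism $\psi_E\colon D\to\sM(E)\otimes D$, namely
\[
	\big(\sM(E)\otimes\sM(E^\perp)\big)^{\otimes\infty}=\sM(E)\otimes\big(\sM(E^\perp)\otimes\sM(E)\big)^{\otimes\infty}\ .
\]
By naturality of $\tau$, the family $\psi_E$ is $U(n)$-equivariant. It is therefore point-norm continuous over each Grassmannian. We have $\psi_0=\id$, and for $E\perp E'$
\begin{equation}\label{eqn:cocycle}
	(\id\otimes\psi_{E'})\circ\psi_E=\psi_{E\oplus E'}
\end{equation}
under $\sM(E)\otimes\sM(E')\cong\sM(E\oplus E')$. Indeed, let $E''=(E\oplus E')^\perp$. By associativity of $\tau$, both sides split each factor of $D$ in the order $E,E',E''$, detach the first two pieces, and regroup the rest in blocks $E'',E,E'$.

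For $(g,x,y)\in\cG$ and any $w\geq x,y$ with $(g,w)\in Y$, put
\[
	\cE^w_{(g,x,y)}=\Hom\big(F(E(g,y,w)),F(E(g,x,w))\big)\otimes D\ .
\]
For fixed $w$, these spaces form a locally trivial bundle over the open invariant subgroupoid where $x,y<w$ and $(g,w)\in Y$. With composition and adjoints of operators it is an equivariant saturated Fell bundle. For $w\leq w'$, the map $\id\otimes\psi_{E(g,w,w')}$ and the identifications
\[
	F(E(g,x,w))\otimes F(E(g,w,w'))\cong F(E(g,x,w'))
\]
give isomorphisms $\cE^w_{(g,x,y)}\to\cE^{w'}_{(g,x,y)}$. They are continuous and equivariant, they preserve products and adjoints, and by \eqref{eqn:cocycle} they compose correctly for $w\leq w'\leq w''$. Any finite set of arrows over $g$ admits a common $w$, so the bundles $\cE^w$ glue to an equivariant saturated Fell bundle over $\cG$. Choosing $w$ in the spectral gap containing $x$ and $y$ gives a), and choosing $w=y$ gives~b).

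\end{document}
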